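\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem*{mthm}{Main Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\irr}{\mathrm{irr}}
\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}

\title{Seifert Fibred Homology Spheres and Unknotting Number One}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Seifert fibering conjecture at the slopes $\pm\frac12$, which govern Montesinos knots of determinant one and unknotting number one. We prove that a knot with a Seifert fibred $\pm\frac12$-surgery is a torus knot, provided its Alexander polynomial is monic or has a simple root that is not an algebraic integer. This includes all knots with square-free Alexander polynomial, all fibred knots and all knots of genus one. It follows that $\Sigma(2,3,c)$ is a half-integral surgery only for $c=11,13$, which proves Torisu's conjecture for an infinite family that the Heegaard Floer groups cannot decide. The main ingredient is a one-parameter deformation of the Dehn filling equation, all of whose $SL_2(\C)$-characters are forced to be real. Non-monic polynomials whose non-integral roots are all repeated remain untreated.
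\end{abstract}

\maketitle

\section{Introduction}

A non-trivial knot $K$ has unknotting number one, written $u(K)=1$, if one crossing change in some diagram undoes it. Many proofs that this is impossible begin with a theorem of Montesinos \cite{Mon}: the double branched cover $\Sigma(K)$ would be $S^3_{\pm D/2}(\kappa)$ for some knot $\kappa$, where $D=\det K$. One then tests $\Sigma(K)$ using its linking form, its correction terms \cite{OSu}, or a lattice embedding \cite{Gre}.

These tests draw their strength from $H_1(\Sigma(K))$, and they weaken as $D$ decreases. Buck, Gibbons and Staron \cite{BGS} met this limit in their work on pretzel knots. They observe that the symmetry of the correction terms says nothing when $D$ is $1$ or $3$, and that some other method is needed.

This paper gives such a method when $D=1$ and $\Sigma(K)$ is Seifert fibred, as it is for Montesinos knots. We count the unknot as a torus knot. The Alexander polynomial $\Delta_\kappa$ is taken in $\Z[t]$ with non-zero constant term, and is \emph{monic} if its leading coefficient is $\pm1$.

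\subsection{Main Results}

\begin{mthm}
Suppose that $S^3_{1/2}(\kappa)$ or $S^3_{-1/2}(\kappa)$ is Seifert fibred. Then $\kappa$ is a torus knot if either of the following holds:
\begin{enumerate}
\item $\Delta_\kappa$ is monic;
\item $\Delta_\kappa$ has a simple root that is not an algebraic integer.
\end{enumerate}
\end{mthm}

Since $\Delta_\kappa(1)=\pm1$, Gauss's lemma shows that $\Delta_\kappa$ is monic exactly when all its roots are algebraic integers. The theorem therefore applies whenever $\Delta_\kappa$ has no repeated root. It also applies if some prime divides the leading coefficient exactly once, if $\kappa$ is fibred, or if $\kappa$ has genus one. The table shows how the problem divides and what is left.

\begin{center}
\begin{tabular}{c||c|c}
Non-integral roots of $\Delta_\kappa$ & Method & Outcome\\
\hline\hline
none & Floer homology, laminations & torus knot\\
at least one simple & real characters & impossible\\
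\hline
some, all repeated & $-$ & open
\end{tabular}
\end{center}

The first row comes from combining known theorems. The second is the substance of the paper. For some manifolds the third row cannot occur, and we obtain a result with no hypothesis on $\kappa$.

\begin{cor}\label{cor}
The Brieskorn sphere $\Sigma(2,3,c)$, with either orientation, is $\pm\frac12$-surgery on a knot in $S^3$ if and only if $c=11$ or $13$. The Montesinos knot with double branched cover $\Sigma(2,3,c)$ has unknotting number one if and only if $c=11$ or $13$.
\end{cor}

The Heegaard Floer groups do not suffice for this. For every $n\geq1$, the graded group $HF^+(\Sigma(2,3,12n+1))$ is also that of a $\frac12$-surgery on a twist knot.

\subsection{Motivation}

One would like to know which arborescent knots have unknotting number one. The answer is known for 2-bridge knots \cite{KM} and for large arborescent knots \cite{GL06}. For the remaining class there is the following prediction \cite{Tor}.

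\begin{conj}[Torisu]\label{torisu}
A Montesinos knot of length three has unknotting number one if and only if it is $\mathcal{M}(0;(p,r),(q,s),(2mn\pm1,2n^2))$, where all the parameters are non-zero, $m$ and $n$ are coprime, and $ps+rq=1$.
\end{conj}

Torisu showed that this would follow from the half-integral case of a central conjecture on Dehn surgery \cite[Conjecture 4.8]{Gor98}.

\begin{conj}[Seifert fibering conjecture]\label{sf}
Only torus knots and their cables have non-integral Seifert fibred surgeries.
\end{conj}

For a hyperbolic counterexample to Conjecture \ref{sf}, the denominator of the slope is at most $8$ \cite{LM}, and the surgered manifold is not Haken \cite{BZ}. Heegaard Floer homology restricts the Alexander polynomial \cite{OSs,WuZ,Gai}, and laminations restrict the slope when the knot is fibred \cite{Gab97,Ni20}. Issa and McCoy \cite{IM} determine which manifolds occur for a large range of Seifert invariants, all of them $L$-spaces. The Main Theorem concerns the other end of the problem, since among the manifolds $\Sigma(a_1,a_2,a_3)$ only the Poincar\'e sphere is an $L$-space.

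The knots of determinant one in Conjecture \ref{torisu} are those covered by $\Sigma(p,q,2pq\pm1)$, and these manifolds are the $\pm\frac12$-surgeries on torus knots \cite{Mos}. A counterexample of determinant one would thus have to come from the last row of the table.

Our method has several forerunners. We count intersections in the character variety of a Heegaard surface, as Casson did \cite{AM}. Dunfield and Rasmussen \cite{DR} counted $SU(2)$- and $SL_2(\R)$-characters together, and Dubois \cite{Dub} oriented such counts by Reidemeister torsion. Lemma \ref{signs} is a version, for all real characters, of calculations made for $SU(2)$ by Fintushel and Stern \cite{FS} and Freed \cite{Fre}. What we add is the family of equations \eqref{family}, the comparison of its real and complex counts, and the arithmetic consequence for $\Delta_\kappa$.

\subsection{Organisation}

Section \ref{s:prelim} reduces to hyperbolic knots and collects facts about incompressible surfaces. Section \ref{s:monic} treats monic polynomials.

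In Section \ref{s:real} we deform the equation defining the characters of $S^3_{1/2}(\kappa)$, using a parameter $z$. No solution escapes while $z$ is finite and non-zero. At $z=1$ the solutions are all real and are all counted with the same sign, so they must remain real.

In Section \ref{s:roots} we let $z$ tend to $0$. Reality forbids a certain edge in the Newton polygon of the $A$-polynomial, whereas a simple non-integral root of $\Delta_\kappa$ would produce that edge. Section \ref{s:remarks} discusses the cases we have not resolved.

\section{Preliminary Work: Topological Requirements}\label{s:prelim}

After a reflection we may assume that $Y=S^3_{1/2}(\kappa)$ is Seifert fibred.

\begin{lem}\label{reduce}
If $\kappa$ is not a torus knot, then $\kappa$ is hyperbolic and $Y=\pm\Sigma(a_1,a_2,a_3)$. In particular, $Y$ is irreducible and contains no closed incompressible surface of positive genus.
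\end{lem}

\begin{proof}
The homology sphere $Y$ is not $S^3$ \cite{GL89}. A Haken Seifert fibred space arises only by integral surgery \cite[Corollary J]{BZ}, so $Y$ has exactly three exceptional fibres.

Suppose that $\kappa$ is a satellite. A companion torus compresses in $Y$, and $H_1(Y)=0$, so by \cite{Gab89} the surgery turns the companion solid torus into a solid torus. As the slope is not integral, $\kappa$ is a $(u,w)$-cable with $w\geq2$ \cite{Gab90}, and $|1-2uw|=1$ \cite{Gor83}. This gives $uw\in\{0,1\}$, which is impossible for coprime $u$ and $w$.
\end{proof}

\emph{From now until the Main Theorem is proved, $\kappa$ is hyperbolic and $Y$ is Seifert fibred.} Let $M$ be the exterior of $\kappa$, let $\pi=\pi_1(M)$, and let $P\subset\pi$ be the peripheral subgroup, with meridian $\mu$ and longitude $\lambda$. Set
$$\gamma=\mu\lambda,\qquad \alpha=\mu\lambda^2=\gamma\lambda.$$
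Then $M(\mu)=S^3$ and $M(\alpha)=Y$. Write $d(\cdot,\cdot)$ for the distance between slopes. We have $d(\mu,\alpha)=2$, and $\lambda,\gamma$ are the only slopes at distance at most one from both $\mu$ and $\alpha$.

We need two results on surfaces. The first is \cite[Theorem 2.0.3]{CGLS}. The second combines \cite[Theorem 1]{WuY} with \cite[Theorem 2.4.3]{CGLS}.

\begin{thm}[Culler--Gordon--Luecke--Shalen]\label{cgls}
Let $r$ be a boundary slope of $M$. Then $M(r)$ is Haken, or $M(r)$ is a connected sum of two lens spaces, or $M$ fibres with planar fibre of slope $r$, or $M$ contains a closed incompressible surface that stays incompressible in $M(s)$ whenever $d(r,s)>1$.
\end{thm}

\begin{thm}[Wu; Culler--Gordon--Luecke--Shalen]\label{wu}
Let $S\subset M$ be a closed incompressible surface of genus at least two which compresses in $M(r)$ and $M(s)$, where $d(r,s)\geq2$. Then an incompressible annulus joins $S$ to a curve on $\partial M$ whose slope is at distance at most one from both $r$ and $s$.
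\end{thm}

By Theorem \ref{cgls} and Lemma \ref{reduce}, \emph{neither $\mu$ nor $\alpha$ is a boundary slope}. We cannot rule out closed incompressible surfaces in $M$, but the next lemma controls them well enough.

\begin{lem}\label{tree}
Suppose that $\pi$ acts on a tree without inversions, that no vertex is fixed by $\pi$, and that some vertex is fixed by $P$. Then there is an edge which is fixed by $\lambda$ or by $\gamma$, but not by $P$.
\end{lem}

\begin{proof}
Call a closed surface $S\subset\operatorname{int}M$ \emph{dual} if the complementary regions of its preimage in $\widetilde M$ are labelled equivariantly by vertices, with adjacent vertices on the two sides of each lift. Dual surfaces exist: take an equivariant map from $\widetilde M$ to the tree which is constant on each boundary plane, and pull back the midpoints of the edges. They are non-empty because $\pi$ fixes no vertex.

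Choose a dual surface $S$ minimising first the sum of the squares of the genera of its components, and then their number. Compressing preserves duality. So does deleting a sphere or a boundary-parallel torus, together with everything it cuts off. Hence $S$ is incompressible, and its components have genus at least two. They all separate, since they lie in $S^3$.

Each component compresses in $S^3$ and in $Y$. By Theorem \ref{wu}, an incompressible annulus joins it to a curve on $\partial M$ of slope $r\in\{\lambda,\gamma\}$. Make this annulus meet $S$ only in essential curves, and let $A$ be its piece adjacent to $\partial M$. Then $A$ lies in the piece $N$ of $M$ cut along $S$ that contains $\partial M$, and it ends on a component $S_1$ of $S$.

Let $w$ be the label of the region containing the $P$-invariant boundary plane. A lift of $A$ starting on that plane is $r$-invariant. It ends on a lift of $S_1$, whose other side has some label $w'$. So $r$ fixes the edge $ww'$. Suppose, for a contradiction, that $P$ fixes this edge.

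Let $R\cong T^2\times I$ be a regular neighbourhood of $\partial M\cup A$ in $N$, and let $N'$ be the closure of $N\setminus R$. Form $S'$ from $S$ by replacing the annulus $R\cap S_1$ with the annulus $R\cap N'$. Give the $P$-invariant lift of $R$ the label $w'$. This is consistent, because the regions now joined to it have labels $pw'=w'$ with $p\in P$. So $S'$ is dual. It is homeomorphic to $S$, hence minimal, hence incompressible.

On the other hand, $S$ has a compressing disc in $S^3$ with interior disjoint from $S$, and this disc must lie in $N(\mu)$. As $d(\mu,r)=1$, the manifold $N(\mu)$ is $N'$ with a solid torus attached along a longitudinal annulus. Thus $N(\mu)\cong N'$, and $\partial N'\subset S'$ compresses in $N'$. This is a contradiction.
\end{proof}

\section{The Case $\Delta_\kappa$ Monic}\label{s:monic}

This case has two ingredients. Write $g$ for the genus of $\kappa$. The following was proved in \cite{OSs} with one exception in genus one; see \cite[Theorems 4 and 5]{Gai} for the full statement.

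\begin{thm}[Ozsv\'ath--Szab\'o, Wu, Gainullin]\label{parity}
If $S^3_{1/2}(\kappa)$ is Seifert fibred, then $\widehat{HFK}(\kappa,g)$ is supported in a single $\Z/2$-grading.
\end{thm}

For a fibred hyperbolic knot, the suspension of the stable lamination of the monodromy has a \emph{degeneracy locus} on $\partial M$. It is written as a fraction $m/n$, possibly unreduced, where $|m|$ is the number of prongs at the boundary of the fibre. The next statement collects \cite[Theorem 8.8]{Gab97} and \cite[Theorem 5.3]{GO}; see also \cite[Section 2]{Ni20}.

\begin{thm}[Gabai, Gabai--Oertel]\label{degen}
The degeneracy locus is either $m/0$ with $m\geq1$, or $m/1$ with $|m|\geq2$. If the degeneracy locus is $m/n$ and $k=|pn-qm|\geq2$, then the lamination is essential in $S^3_{p/q}(\kappa)$, and the complementary region containing the core is a solid torus whose meridian disc is an ideal $k$-gon.
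\end{thm}

\begin{prop}\label{monic}
The polynomial $\Delta_\kappa$ is not monic.
\end{prop}

\begin{proof}
The group $\widehat{HFK}(\kappa,g)$ is non-zero. By Theorem \ref{parity}, $\Delta_\kappa$ has degree $2g$, and the rank of this group is the absolute value of the leading coefficient. If $\Delta_\kappa$ is monic, then $\kappa$ is fibred \cite{Ghi,Ni07}.

Apply Theorem \ref{degen} with $p/q=1/2$. We have $k=2m$ or $k=|1-2m|$. So $k\geq2$, with equality only for the locus $1/0$. In that case the Euler--Poincar\'e formula gives $\sum(k_i-2)=4g-3>0$, where the $k_i$ are the numbers of prongs at the interior singularities, so some $k_i\geq3$.

Either way, $Y$ contains an essential lamination with a complementary region that is not an $I$-bundle. Brittenham \cite{Bri} showed that a Seifert fibred space over $S^2$ with three exceptional fibres has no such lamination.
\end{proof}

\section{The Case $\Delta_\kappa$ Non-Monic: Real Characters}\label{s:real}

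Let $G=SL_2(\C)$ and $\g=\mathfrak{sl}_2(\C)$. For a space $Z$, write $X^\irr(Z)$ for the variety of irreducible characters of $\pi_1(Z)$ in $G$. It is defined over $\Q$, and its real points are the real-valued characters. The irreducible representations form a principal $PGL_2(\C)$-bundle over it.

Write $x^\circ=x-\frac12(\tr x)I$ for the traceless part of a matrix. For $z\in\C^*$, let $\cX_z\subset X^\irr(M)$ consist of the characters of the irreducible representations satisfying
\begin{equation}\label{family}
\rho(\lambda)^\circ+z\,\rho(\gamma)^\circ=0.
\end{equation}
Our goal in this section is the following theorem.

\begin{thm}\label{real}
If $z$ is real and non-zero, then every character in $\cX_z$ is real-valued.
\end{thm}

We use repeatedly that $\rho(\mu)\neq\pm I$ for irreducible $\rho$, since $\mu$ normally generates $\pi$.

\subsection{Properness}

The sets $\cX_z$ are the fibres of a closed subvariety $\cX\subset X^\irr(M)\times\C^*$.

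\begin{prop}\label{proper}
The projection $\cX\to\C^*$ is proper. In particular, each $\cX_z$ is finite.
\end{prop}

\begin{proof}
If not, there is a curve in $\cX$ with an end at which $z$ has a finite non-zero limit. Passing to a finite cover of the curve, we obtain a function field $F$, a discrete valuation $v$ on $F$ with valuation ring $\mathcal O$, and a representation $\rho\colon\pi\to SL_2(F)$ satisfying \eqref{family} with $z\in\mathcal O^*$. There are three cases.

\emph{All traces lie in $\mathcal O$.} The characters then converge to some $\chi$, which is reducible because $\cX$ is closed. Hence $\chi(\lambda)=2$ and $\chi(\gamma)=\chi(\mu)$. Taking determinants in \eqref{family} gives
$$\chi(\lambda)^2-4=z^2(\chi(\gamma)^2-4),$$
so $\chi(\mu)=\pm2$. But if a reducible character is a limit of irreducible ones, then the square of its meridional eigenvalue is a root of $\Delta_\kappa$ \cite[Section 6]{CCGLS}. This contradicts $\Delta_\kappa(1)\neq0$.

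\emph{Some peripheral trace is not in $\mathcal O$.} Extend $F$ so that $\rho(\mu)$ and $\rho(\lambda)$ have a common eigenvector, with eigenvalues $m$ and $\ell$. Then
$$\ell-\ell^{-1}=-z\,(m\ell-m^{-1}\ell^{-1}).$$
As $v(\ell)$ and $v(m\ell)$ are not both zero, this forces $|v(\ell)|=|v(m\ell)|\neq0$. So $v(m)=0$ or $v(m\ell^2)=0$. That is, one of $\mu,\alpha$ has bounded trace while $\lambda$ does not. It is therefore a boundary slope \cite[Proposition 1.3.9]{CGLS}, which we excluded in Section \ref{s:prelim}.

\emph{The peripheral traces lie in $\mathcal O$, but some other trace does not.} Then $\pi$ acts on the Bruhat--Tits tree of $SL_2(F)$ without inversions and without a fixed vertex, and $\gamma$ fixes a vertex. An element $x\in SL_2(F)$ with trace in $\mathcal O$ fixes the vertex of a lattice $\Lambda$ if and only if $x^\circ\Lambda\subset\Lambda$. Since $z$ is a unit, \eqref{family} shows that $\lambda$ and $\gamma$ fix the same vertices. These elements generate $P$, so $P$ fixes a vertex, and fixes every edge that either of them fixes. This contradicts Lemma \ref{tree}.

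Finally, each fibre is complete and quasi-affine, hence finite.
\end{proof}

\subsection{Two Intersection Numbers}

Choose a Heegaard splitting $M=H\cup_S C$ of genus $n\geq2$, where $H$ is a handlebody and $C$ is a compression body containing $\partial M$. Then $\pi_1(C)$ is the free product of $P$ and a free group of rank $n-1$.

The varieties $\mathcal N=X^\irr(S)$ and $\mathcal L=X^\irr(H)\subset\mathcal N$ are smooth, of dimensions $6n-6$ and $3n-3$. Fix a bi-invariant volume form on $G$, defined over $\Q$, and call it the Haar form. On $\mathcal L$ we obtain a volume form by dividing the Haar form of $G^n$ by that of the conjugating group. On $\mathcal N$ we divide the Haar form of $G^{2n}$ by that of the target of the relator map $G^{2n}\to G$, and then by that of the conjugating group. Here a volume form means a nowhere vanishing algebraic form of top degree.

For the other side, let $B_z$ be the set of representations of $P$ which satisfy \eqref{family} and have $\rho(\mu)\neq\pm I$. Write
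$$\rho(\lambda)=aI-zA,\qquad\rho(\gamma)=bI+A,$$
with $A\in\g$ and $A^2=\delta I$. Such matrices commute, and they lie in $G$ exactly when
$$F_1=a^2-z^2\delta-1=0,\qquad F_2=b^2-\delta-1=0.$$
Since $\mu=\gamma\lambda^{-1}$, we have $\rho(\mu)^\circ=(a+zb)A$. So $B_z$ is the part of $\{F_1=F_2=0\}$ where $A\neq0$ and $a+zb\neq0$. There $d\delta\neq0$ and $(a,b)\neq(0,0)$, so $dF_1$ and $dF_2$ are independent. The $B_z$ thus form a smooth family of threefolds, with conjugation-invariant volume forms
$$\beta_z=(a+zb)\,\Res\frac{da\wedge db\wedge dA}{F_1F_2},$$
where $dA$ is a constant volume form on $\g$ defined over $\Q$.

Let $\mathcal L'_z\subset\mathcal N$ be the quotient of the irreducible part of $B_z\times G^{n-1}$ by conjugation. This is a smooth family of locally closed subvarieties of dimension $3n-3$. It carries volume forms induced by $\beta_z$ and the Haar form, and
$$\mathcal L\cap\mathcal L'_z=\cX_z.$$

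At $z=1$ we have $a^2=b^2$ and $a+b\neq0$, so $a=b$ and $\rho(\lambda)=\rho(\gamma)^{-1}$. Hence $\cX_1=X^\irr(Y)$, and $\mathcal L'_1$ is open in $X^\irr(H')$, where $H'$ is the handlebody $C(\alpha)$. The factor $a+b=2a$ in $\beta_1$ cancels $\partial F_1/\partial a$. So $\beta_1$ is a constant multiple of the Haar form in the variable $\rho(\gamma)$, and $\mathcal L'_1$ has the usual handlebody volume form, up to a constant.

Each $\chi\in\cX_z$ is an isolated intersection point, with a multiplicity $i_\C(\chi)\geq1$. For real $z$, all our varieties and forms are defined over $\R$, so the forms orient the manifolds $\mathcal N(\R)$, $\mathcal L(\R)$ and $\mathcal L'_z(\R)$. A real point $\chi\in\cX_z$ then has an oriented local intersection number $i_\R(\chi)$. We have
\begin{equation}\label{local}
|i_\R(\chi)|\leq i_\C(\chi),
\end{equation}
because the real points of a small transverse real perturbation are among its complex points. Put
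$$I_\C(z)=\sum_{\chi\in\cX_z}i_\C(\chi),\qquad I_\R(z)=\sum_{\chi\in\cX_z\text{ real}}i_\R(\chi).$$
Local intersection numbers are conserved under deformation, and by Proposition \ref{proper} no point enters or leaves. Therefore \emph{$I_\C$ and $I_\R$ are both constant on $(0,\infty)$}.

\subsection{Signs for the Seifert Fibred Space}

\begin{lem}\label{signs}
Every point of $\cX_1$ is real and is a transverse intersection of $\mathcal L$ and $\mathcal L'_1$. The sign $i_\R(\chi)=\pm1$ is the same for all $\chi\in\cX_1$.
\end{lem}

\begin{proof}
Write $Y=(\Pi\times S^1)\cup V_1\cup V_2\cup V_3$, where $\Pi$ is a pair of pants and the $V_i$ are solid tori with boundaries $T_i$. Then
$$\pi_1(Y)=\langle x_1,x_2,x_3,h\mid h\text{ central},\ x_i^{a_i}h^{b_i}=1,\ x_1x_2x_3=1\rangle.$$
Let $\rho$ be irreducible, with character $\chi$. Then $\rho(h)=\pm I$, so each $\rho(x_i)$ has finite order and real trace. All values of $\chi$ are integer polynomials in these three traces, so $\chi$ is real. No $\rho(x_i)$ is central, for otherwise the image would be abelian. The core of $V_i$ is $x_i^{r_i}h^{s_i}$ with $r_i$ coprime to $a_i$, so its image is also non-central and of finite order.

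We use cohomology and Reidemeister torsion $\tau$ with coefficients in $\g$, twisted by $\Ad\rho$. Fix cell structures, with orientations and orderings of the cells, independently of $\chi$. The choice of lifts of cells is immaterial, as $\det\Ad=1$. Subdivision, collapsing and the Mayer--Vietoris formula for torsion \cite{Mil} introduce signs. These depend only on the cellular choices and on the dimensions of the cohomology groups \cite[Section 3]{Tur}, and below those dimensions do not vary with $\chi$. Write $f\doteq f'$ if $f/f'$ is a non-zero constant independent of $\chi$.

\emph{Step one: the torsion of $Y$.} Under $\Ad\rho(x_i)$, the space $\g$ splits into a fixed line $\C v_i$ and two lines with non-trivial eigenvalues. Hence
$$H^*(T_i;\g)=H^*(T_i;\C)\otimes v_i,\qquad H^*(V_i;\g)=H^*(V_i;\C)\otimes v_i,$$
and we use fixed integral bases tensored with $v_i$. With these bases,
$$\tau(T_i)\doteq1,\qquad\tau(V_i)\doteq\big((\zeta_i-1)(\zeta_i^{-1}-1)\big)^{\pm1}=|\zeta_i-1|^{\pm2}.$$
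Here $\zeta_i\neq1$ is the root of unity by which the core acts on one of the two lines.

The three boundary traces are coordinates on $X^\irr(\Pi)$, and none equals $\pm2$ at $\rho$. So restriction gives an isomorphism
$$H^1(\Pi;\g)\to\bigoplus_i H^1(\partial_i\Pi;\C)\otimes v_i,$$
which provides a basis. The other cohomology groups of $\Pi$ vanish. Since $\Ad\rho(h)=1$, the cochain complex of $\Pi\times S^1$ is the sum of two copies of that of $\Pi$, shifted by one degree. With the corresponding bases, $\tau(\Pi\times S^1)\doteq1$.

In these bases the restriction maps
$$H^j(\Pi\times S^1;\g)\oplus\bigoplus_iH^j(V_i;\g)\to\bigoplus_iH^j(T_i;\g)$$
are integer matrices independent of $\chi$. Their determinants for $j=0,1,2$ are $\pm1$, $\pm a_1a_2a_3$ and $\pm1$. Thus $H^*(Y;\g)=0$, and
\begin{equation}\label{positive}
\tau(Y)\doteq\prod_{i=1}^3|\zeta_i-1|^{\pm2}>0.
\end{equation}

\emph{Step two: comparison with the intersection sign.} The tangent spaces of $\mathcal L$, $\mathcal L'_1$ and $\mathcal N$ at $\chi$ are $H^1(H;\g)$, $H^1(H';\g)$ and $H^1(S;\g)$. The other cohomology groups of these three spaces vanish, by irreducibility. The Mayer--Vietoris sequence of $Y=H\cup_SH'$ therefore reduces to an isomorphism
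$$H^1(H;\g)\oplus H^1(H';\g)\to H^1(S;\g).$$
This proves transversality. Let $J(\chi)$ be the determinant of this map in bases of unit volume. It is real, and its sign is $i_\R(\chi)$ up to a fixed convention.

The standard cochain complexes $\g\to\g^n$ and $\g\to\g^{2n}\to\g$ are the linearisations of the conjugation action and the relator map. So, by the definition of the volume forms, bases of unit volume give $\tau(H)\doteq\tau(H')\doteq\tau(S)\doteq1$. The Mayer--Vietoris formula now gives $J(\chi)\doteq\tau(Y)^{\pm1}$. By \eqref{positive}, the sign of $J(\chi)$ is independent of $\chi$.
\end{proof}

\subsection{The Proof of Theorem \ref{real}}

Lemma \ref{signs} says that $|I_\R(1)|=I_\C(1)$. For $z>0$, the constancy of both numbers and \eqref{local} give
$$I_\C(z)=|I_\R(z)|\leq\sum_{\chi\in\cX_z\text{ real}}i_\C(\chi).$$
Every point of $\cX_z$ contributes positively to the left side, so every point is real.

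Multiplying a representation by the non-trivial homomorphism $\pi\to\{\pm I\}$ fixes $\rho(\lambda)$ and negates $\rho(\gamma)$. This exchanges $\cX_z$ and $\cX_{-z}$ and preserves reality, which settles $z<0$. \qed

\section{The Roots of $\Delta_\kappa$}\label{s:roots}

\subsection{Eigenvalue Curves}

An \emph{eigenvalue curve} is an irreducible algebraic curve in $(\C^*)^2$ of which all but finitely many points $(m,\ell)$ are the eigenvalues of $\rho(\mu)$ and $\rho(\lambda)$, on a common eigenvector, for some irreducible $\rho$. Every such curve lies in the zero set of the $A$-polynomial of $\kappa$. We need the following property of that polynomial \cite{CCGLS,CL}.

\begin{thm}[Cooper--Culler--Gillet--Long--Shalen, Cooper--Long]\label{corners}
Let $A_0\in\Z[m,\ell]$ be an irreducible factor of the $A$-polynomial. The coefficient of the highest power of $m$ in $A_0$ is $\pm\ell^j$ times a product of cyclotomic polynomials in $\ell$.
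\end{thm}

\begin{lem}\label{integral}
Let $E$ be an eigenvalue curve on which $\ell$ is not constant. If $(m_0,1)\in E$, then $m_0$ is an algebraic integer.
\end{lem}

\begin{proof}
Let $A_0$ be the irreducible factor over $\Z$ that vanishes on $E$. The complex components of $\{A_0=0\}$ are the Galois conjugates of $E$, so all are eigenvalue curves with $\ell$ non-constant. It suffices to show that the leading coefficient of $A_0$ in $m$ has no root $\ell_0\neq0$. For then that coefficient is $\pm\ell^j$ by Theorem \ref{corners}, and $m_0$ is a root of the monic polynomial $\pm A_0(m,1)$.

Suppose that $\ell_0$ is such a root. It is a root of unity, and one of the components has a branch along which $m\to\infty$ and $\ell\to\ell_0$. Near the end of this branch $\rho(P)$ is diagonalisable, and $\rho$ satisfies \eqref{family} with
$$z=-\frac{\ell-\ell^{-1}}{m\ell-m^{-1}\ell^{-1}}.$$
Let $k\geq1$ be the order of the pole of $m$, and let $k'\geq0$ be the order of vanishing of $\ell^2-1$. The latter is finite because $\ell$ is not constant. Then $z$ vanishes to order $e=k+k'$, and we may choose a local parameter $s$ with $z=s^e$.

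On each of the $2e$ rays $\arg s\in\frac{\pi}{e}\Z$, the number $z$ is real. By Theorem \ref{real}, the traces $m+m^{-1}$ and $m\ell+m^{-1}\ell^{-1}$ are real there for small $s\neq0$. Since $|m|$ and $|m\ell|$ exceed one, both $m$ and $\ell$ are real. Thus $\ell_0$ is a real root of unity, and so $k'>0$.

However, $m\sim cs^{-k}$ can be real on all $2e$ rays only if $e$ divides $k$. This is impossible, as $0<k<e$.
\end{proof}

\subsection{Simple Roots}

We now find a curve to which Lemma \ref{integral} applies. The curve itself is provided by Heusener, Porti and Su\'arez Peir\'o \cite{HPS}. That the longitude varies along it is a standard second-order calculation (compare Herald and Zhang \cite{HZ} for roots on the unit circle), which we include.

\begin{lem}\label{simple}
If $t_0=m_0^2$ is a simple root of $\Delta_\kappa$, then $(m_0,1)$ lies on an eigenvalue curve on which $\ell$ is not constant.
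\end{lem}

\begin{proof}
Let $\phi\colon\pi\to\Z$ be the abelianisation, and put $\theta=m_0^\phi$. By \cite[Theorem 1.1]{HPS}, there is a non-abelian upper triangular representation $\rho_0$, with diagonal $(\theta,\theta^{-1})$, which is a limit of irreducible representations. Choose a branch
$$\rho_s=\begin{pmatrix}a_s&b_s\\c_s&d_s\end{pmatrix}$$
of an algebraic curve through $\rho_0$, with $\rho_s$ irreducible for $s\neq0$. Since $m_0\neq\pm1$, we may conjugate so that $\rho_s(\mu)$ is diagonal for all $s$, with $\rho_0$ still upper triangular. Then $\rho_s(\lambda)$ is diagonal too, and $\rho_0(\lambda)=I$. It is enough to show that $\rho_s(\lambda)$ is not identically $I$.

Suppose that it is, so that $\rho_s$ is a representation of $\pi_1(M_0)$, where $M_0=M(\lambda)$. Write $c_s=s^kc+O(s^{k+1})$ with $k\geq1$ and $c\not\equiv0$. Let $\C_t$ denote $\C$ with $x$ acting by $t^{\phi(x)}$. Then $\xi=b_0\theta$ and $\eta=c\theta^{-1}$ are cocycles with values in $\C_{t_0}$ and $\C_{1/t_0}$ respectively. Both are non-zero and vanish on $\mu$, so neither is a coboundary.

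The identity $a_s(xy)=a_s(x)a_s(y)+b_s(x)c_s(y)$ shows that $a_s$ is a homomorphism modulo $s^k$. Hence
$$a_s(x)=a_s(\mu)^{\phi(x)}\big(1+s^kf(x)+O(s^{k+1})\big)$$
for some function $f$. Comparing the terms of order $k$, we find
$$f(xy)-f(x)-f(y)=\xi(x)\,\theta(x)^{-2}\,\eta(y).$$
Thus $\xi\cup\eta=0$ in $H^2(M_0;\C)$.

We show that this product is in fact non-zero. Let $\Lambda=\C[t^{\pm1}]$, and let $\mathcal A$ be the Alexander module over $\Lambda$. If $W$ is a finite-dimensional $\Lambda$-module supported away from $t=1$, then $H^1(M_0;W)=\Hom_\Lambda(\mathcal A,W)$. As $t_0$ is simple, the $t_0$-primary part of $\mathcal A$ is $\Lambda/(t-t_0)$, so $\xi$ does not lift to coefficients in $\Lambda/(t-t_0)^2$. The obstruction to such a lift is a non-zero multiple of $\phi\cup\xi$. Therefore $\phi\cup\xi\neq0$ in $H^2(M_0;\C_{t_0})$.

This group is Poincar\'e dual to $H^1(M_0;\C_{1/t_0})$, which is spanned by $\eta$ because $1/t_0$ is also a simple root. So $\phi\cup\xi\cup\eta\neq0$, a contradiction.
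\end{proof}

\subsection{The Proof of the Main Theorem}

Suppose that $\kappa$ is not a torus knot. Reflection does not change $\Delta_\kappa$, so we may take the slope to be $\frac12$. By Lemma \ref{reduce}, $\kappa$ is hyperbolic. Proposition \ref{monic} shows that $\Delta_\kappa$ is not monic. Lemmas \ref{simple} and \ref{integral} show that every simple root of $\Delta_\kappa$ is an algebraic integer. So both (1) and (2) fail. \qed

\subsection{Examples}

We now turn to the manifolds $\Sigma(2,3,c)$. With either orientation, their reduced Floer homology is supported in at most one grading \cite[Section 8]{OSa}. This bounds the genus.

\begin{lem}\label{genus}
If a knot $\kappa$ has genus $g\geq2$, then $HF_\red(S^3_{1/2}(\kappa))$ is non-zero in at least two gradings.
\end{lem}

\begin{proof}
We use the mapping cone formula \cite{OSr}, in the form and notation of \cite[Section 3.1]{Gai}. For the slope $\frac12$, column $j$ of the cone is a copy of $A^+_{\lfloor j/2\rfloor}$. For each $j\geq1$ it contributes to $HF_\red$ a graded vector space consisting of $A^\red_{\lfloor j/2\rfloor}$ and the bottom $V_{\lfloor j/2\rfloor}$ generators of its tower.

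Columns $2g-2$ and $2g-1$ are both copies of $A^+_{g-1}$. Their contributions are non-zero, since $v_{g-1}$ is not an isomorphism when $g$ is the genus. The map $h_{g-1}$ from the first column and the map $v_{g-1}$ from the second have the same target. Hence the gradings of the two contributions differ by $2(H_{g-1}-V_{g-1})=2(g-1)\neq0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Suppose that $\pm\Sigma(2,3,c)=S^3_{1/2}(\kappa)$. By Lemma \ref{genus}, $\kappa$ has genus one. Then $\Delta_\kappa$ is either $1$ or $at^2+(1-2a)t+a$, and the latter has discriminant $1-4a\neq0$. So the Main Theorem applies, and $\kappa$ is a trefoil. The $\pm\frac12$-surgeries on the trefoils are $\pm\Sigma(2,3,11)$ and $\pm\Sigma(2,3,13)$ \cite{Mos}, which proves the first statement.

By the theorem of Montesinos, unknotting number one now requires $c=11$ or $13$. For these values the knot is $\mathcal M(0;(2,1),(3,-1),(-c,2))$ up to reflection. It has the form in Conjecture \ref{torisu} with $n=1$, and Torisu \cite{Tor} showed that such knots have unknotting number one.
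\end{proof}

To see the method in a particular case, take the twist knot with $\Delta_\kappa=nt^2-(2n+1)t+n$. Its $\frac12$-surgery has $HF^+$ equal to a tower starting in grading $0$, plus a summand of rank $2n$ in grading $-1$. The same is true of $\Sigma(2,3,12n+1)$. Floer homology thus allows a knot with this polynomial to yield $\Sigma(2,3,12n+1)$. For $n\geq2$, however, the polynomial is irreducible and non-monic, or splits into distinct linear factors of which at least one is non-monic. Lemmas \ref{simple} and \ref{integral} then exclude every hyperbolic knot with this polynomial at once.

\section{Further Remarks}\label{s:remarks}

We have not proved Conjecture \ref{torisu} or Conjecture \ref{sf} in full, and there are two distinct obstacles.

The first is the last row of the table. Theorem \ref{real} and Lemma \ref{integral} make no assumption on $\Delta_\kappa$, and simplicity of the root is used only in Lemma \ref{simple}. At a repeated root the cup product there may vanish, and the nearby irreducible representations may all kill the longitude. The family \eqref{family} does not see such representations. To finish the case of determinant one, it would be enough to find, for just one non-integral root, an eigenvalue curve as in Lemma \ref{simple}.

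The second obstacle is the determinant. For the slope $\frac12$, the longitude is one of the two slopes adjacent to both $\mu$ and $\alpha$. This keeps the reducible characters out of \eqref{family}, and it puts the roots of $\Delta_\kappa$ at $z=0$. Neither holds for the slope $D/2$ with $D>1$. Some such use of the longitude seems unavoidable, because the analogue of Conjecture \ref{sf} for lens spaces is false. The pretzel knot $P(-2,3,7)$ has a lens space surgery of slope $19$ and a Seifert fibred surgery of slope $17$, and these slopes are at distance two.

\end{document}
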